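\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,enumitem,tikz}
\usepackage[hidelinks]{hyperref}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[sibling=theorem]{observation}
\declaretheorem[sibling=theorem]{claim}
\declaretheorem[sibling=theorem]{conjecture}

\newcommand{\paths}{\mathcal{P}}
\newcommand{\conv}{\operatorname{conv}}

\title{The Flip Graph of Plane Spanning Paths\\ on Three Convex Layers is Connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A flip exchanges one edge of a plane spanning path on a point set so that a plane spanning path results. Akl, Islam, and Meijer conjectured in 2007 that flips connect all such paths on any point set in general position. This is known for point sets with at most two convex layers.

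We prove the conjecture for all point sets with at most three convex layers. The flip graph remains connected if one endpoint is fixed on the convex hull. The new difficulty is that the end of a path can be enclosed by a pinwheel of edges, none of which it sees completely. We overcome it by cutting paths into convex pieces and optimizing these pieces lexicographically. The conjecture remains open for four or more layers.
\end{abstract}

\section{Introduction}

A basic question about a family of geometric objects is whether small local changes suffice to move between any two of them. It is phrased in terms of the \emph{flip graph}, whose vertices are the objects and whose edges are the permitted changes. For triangulations and plane spanning trees of a point set, the answer has long been known to be positive.

We consider \emph{plane spanning paths}, that is, crossing-free straight-line paths through all points of a finite set $S$ in the plane. A \emph{flip} deletes one edge and inserts another so that the result is again such a path. The new edge must be incident to an endpoint of the path. The possible flips thus depend only on what the two endpoints see, and it is not known whether the endpoints can be trapped.

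\begin{conjecture}[Akl, Islam, and Meijer~\cite{AIM}]\label{conj:free}
If $S$ is in general position, then any two plane spanning paths on $S$ are connected by a sequence of flips.
\end{conjecture}

A stronger version asks for the same with one endpoint held in place.

\begin{conjecture}[Aichholzer et al.~\cite{AKM}]\label{conj:fixed}
If $S$ is in general position and $s\in S$, then the plane spanning paths with endpoint $s$ induce a connected subgraph of the flip graph.
\end{conjecture}

\subsection{Our contribution}

We write $\paths(S)$ for the set of plane spanning paths on $S$, and $\paths(S,s)$ for those that start in $s$. The convex layers of $S$ are $L_0,L_1,\dots$, from the outside in. Kleist, Kramer, and Rieck~\cite{KKR} prove Conjecture~\ref{conj:free}, and Conjecture~\ref{conj:fixed} for $s\in L_0$, when there are at most two layers. We extend both results to three layers.

\begin{restatable}{theorem}{thmFixed}\label{thm:fixed}
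If $S$ is in general position and has at most three convex layers, then the flip graph of $\paths(S,s)$ is connected for every $s\in L_0$.
\end{restatable}

\begin{restatable}{theorem}{thmFree}\label{thm:free}
If $S$ is in general position and has at most three convex layers, then the flip graph of $\paths(S)$ is connected.
\end{restatable}

There is no assumption on the sizes of the layers or on their relative position.

With two layers, an end of the path in $L_1$ always sees a point of $L_0$. An end in $L_2$ need not: it may lie in a \emph{pinwheel}, a cyclic sequence of edges each of which passes behind the tip of the previous one. Our proof has two parts. In Sections~\ref{sec:chains} and~\ref{sec:pinwheel}, we define a potential and show that it can be improved unless the end lies in a pinwheel of convex pieces of the path. This part holds for any number of layers. In Section~\ref{sec:three}, we show that with three layers some piece of the pinwheel reaches the convex hull, and we use this piece to improve the potential.

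\subsection{Related work}

\paragraph{Plane spanning paths.}
For points in convex position, the flip graph is connected~\cite{AIM} and Hamiltonian~\cite{RU}, its diameter is $2n-6$ for $n\ge5$~\cite{CW}, and flip distances can be computed in linear time~\cite{AD}. Aichholzer et al.~\cite{AKM} prove connectivity for generalized double circles and for sets with one inner point; for the latter, see also Boucard et al.~\cite{BFR}. They also verify Conjecture~\ref{conj:free} by computer for up to ten points.

The closest result to ours is the two-layer theorem of Kleist et al.~\cite{KKR}. Avril, Gerard, and da Fonseca~\cite{AGF} recently obtained a quadratic bound on the number of flips for the same class. For arbitrary point sets, Kleist et al.\ show that the suffix-independent paths lie in one component, as was found independently by Anti\'c et al.~\cite{AGG}. This is the only earlier theorem that we use.

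Two of our elementary moves are also known. Our pivots are the rotations of P\'osa~\cite{Posa}, called Type~1 flips in~\cite{AKM}. Moving a point between the end and the middle of a path by two flips appears in both~\cite{AKM} and~\cite{KKR}.

\paragraph{Plane spanning trees.}
If the intermediate graphs may be arbitrary plane spanning trees, a linear number of flips suffices on every point set~\cite{AF}. Current work concerns the exact diameter and the complexity of the flip distance; see~\cite{BDKUV}.

\section{Basic concepts and tools}\label{sec:basics}

Throughout, $S$ is a set of at least three points, no three on a line. The layer $L_0$ consists of the corners of $\conv(S)$, and $L_i$ consists of the corners of the hull of the points outside $L_0\cup\dots\cup L_{i-1}$. The points of $L_0$ are \emph{outer} and all others are \emph{inner}. These terms always refer to $S$, even for paths that visit only a subset. A subset of $S$ has at most as many layers as $S$.

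\paragraph{Pivots.}
Paths are directed from their \emph{start} to their \emph{end}. Let $t$ be the end of a plane path, and let $y$ be a vertex such that the open segment $ty$ misses the path. The \emph{pivot at $y$} replaces the edge leaving $y$ by $yt$. It reverses the part after $y$, and the former successor of $y$ becomes the end. The pivots are exactly the flips that keep the start.

\paragraph{Suffix-independence.}
A plane path is \emph{suffix-independent} if each vertex is a corner of the convex hull of the suffix that begins with it.

\begin{theorem}[Kleist, Kramer, and Rieck~\cite{KKR}]\label{thm:suffix}
Let $A$ be a point set in general position and $h$ a corner of $\conv(A)$. The suffix-independent paths in $\paths(A,h)$ induce a connected subgraph of the flip graph. Every other corner of $\conv(A)$ is the end of one of them.
\end{theorem}

\paragraph{Barriers.}
Both of our theorems follow from a statement about flipping a path next to an obstacle. Let $Q$ be a plane path on a set $V\subseteq S$ that starts in an outer point $u$. A \emph{barrier} for $Q$ is a plane path $O$ on points of $S$ that ends in $u$ and is otherwise disjoint from $Q$. We allow $O=\{u\}$. A path is \emph{reachable} if it arises from $Q$ by pivots whose new edges miss $O\setminus\{u\}$.

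A point $a$ \emph{sees} a point $y$ if the open segment $ay$ misses the obstacles under consideration, here the path and $O$. It sees $y$ \emph{tangentially} if, in addition, the obstacles near $y$ lie on one side of the line $ay$.

\begin{proposition}\label{prop:main}
Let $S$ have at most three layers, and let $Q$, $V$, $u$, and $O$ be as above. Suppose that the outer points in $V$ are $u=u_0,u_1,\dots,u_r$, and that they are consecutive on $\conv(S)$ in counterclockwise order. If both paths have edges, suppose that the last edge of $O$ lies to the left of the first edge of $Q$. Then some reachable path has one of the following properties.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item Its end sees an inner vertex of $O$ tangentially.
\item Its end is $u_r$.
\item It is suffix-independent, and $\conv(V)\cap O=\{u\}$.
\end{enumerate}
\end{proposition}

The mirror image of this statement is equivalent to it. We prove the proposition by induction on $|V|$. For $|V|=1$, property (b) holds. Until the proof is complete in Section~\ref{sec:three}, we assume that $|V|\ge2$ and that \emph{no reachable path satisfies (a), (b), or (c)}.

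\section{Chains of convex bodies}\label{sec:chains}

In this section, we cut a path into pieces and define the potential.

\paragraph{Chains.}
Cut a reachable path at vertices $u=b_0,b_1,\dots,b_k$, called \emph{joints}, where $b_k$ is its end. The subpath from $b_{i-1}$ to $b_i$ is \emph{link~$i$}. Each link is declared to be of one of two kinds, and has a \emph{body} $K_i$.
\begin{itemize}[nosep]
\item The body of a \emph{convex link} is its convex hull. Its vertices other than the two joints are \emph{passengers}.
\item The body of a \emph{bypass} is the segment $b_{i-1}b_i$.
\end{itemize}
We call $K_k$ the \emph{bag}, and write $h=b_{k-1}$ and $X=O\cup K_1\cup\dots\cup K_k$.

For a side $c\in\{\text{left},\text{right}\}$, let $\bar c$ be the other one. Let $\tau_i$ be the direction of the turn $b_{i-1}b_ib_{i+1}$, so that the convex angle at $b_i$ lies on side $\tau_i$. We set $\tau_0=\text{left}$. The \emph{preferred side} of link $i$ is
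\[
\sigma_i=\begin{cases}
\bar\tau_{i-1}&\text{if $b_{i-1}$ is outer,}\\
\tau_j&\text{otherwise, where $b_j$ is the last outer joint before $b_i$.}
\end{cases}
\]
A convex link $i$ is in \emph{standard order} if it first visits the passengers $z$ on side $\tau_{i-1}$ of the line $b_{i-1}b_i$ by decreasing angle $\angle b_ib_{i-1}z$, and then the others by increasing angle $\angle b_{i-1}b_iz$. The decomposition is a \emph{chain} if the following conditions hold.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} The sets $O,K_1,\dots,K_k$ are disjoint, except that consecutive ones share their joint. The last edge of $O$, if any, lies to the left of $K_1$. All passengers are inner.
\item\label{C2} Every convex link $i<k$ is in standard order, and both its joints are corners of $K_i$. If link $k$ is convex, it is suffix-independent.
\item\label{C3} For $i\le k-2$, all passengers of link $i$ lie on side $\tau_{i-1}$ of the line $b_{i-1}b_i$, and none lies on side $\sigma_i$. All passengers of link $k-1$ lie on side $\tau_{k-2}$, unless $b_{k-2}\in L_1$ and $h$ is inner.
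\item\label{C4} If link $i$ is a bypass, then $b_{i-1}\in L_1$, $b_i\in L_0$, and the link meets $X$ only in its joints. Extend the polygonal line $b_0\dots b_i$ at both ends by disjoint rays leaving $\conv(S)$. The link lies on side $\bar\tau_{i-1}$ of this curve, and all later links and bodies lie on side $\tau_{i-1}$.
\end{enumerate}
Cutting $Q$ at every vertex yields a chain. Condition~\ref{C4} says that a bypass is walled off from the end of the path. If the last link is convex, no point of a bypass outside $X$ can be reached from the bag within $\conv(S)$ without crossing $X$. We can therefore ignore the bypasses, and from now on \emph{visibility refers to the obstacle $X$}.

\paragraph{Moving passengers.}
The standard order lets us remove and insert passengers.

\begin{lemma}\label{lem:move}
Consider a convex link $i<k$ of a chain.
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
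\item The link is suffix-independent.
\item If the end sees a passenger $z$ of the link, then two pivots remove $z$ from the link and append it to the path. We say that $z$ is \emph{picked up}.
\item Let $z$ be the end. Suppose that $b_{i-1}$ and $b_i$ are corners of $\conv(K_i\cup\{z\})$, and that the interior of this set meets neither $O$ nor the rest of the path. Then at most two pivots move $z$ from the end into the link. We say that $z$ is \emph{dropped} into $K_i$.
\end{enumerate}
In \textup{(2)} and \textup{(3)}, the link stays in standard order.
\end{lemma}

\begin{proof}
The standard order gives a plane path whenever both joints are corners of the hull. Indeed, its edges on side $\tau_{i-1}$ lie in different wedges at $b_{i-1}$, and its edges on the other side lie in different wedges at $b_i$. An edge that changes sides does so between the joints, within the two wedges next to $b_{i-1}b_i$. The line through a passenger and the joint about which it is sorted separates the earlier passengers from the later vertices. This gives (1).

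Let $z^-$ and $z^+$ be the neighbors of $z$ in the standard order. For (2), pivot at $z$, which makes $z^+$ the end, and then at $z^-$. The new edge $z^-z^+$ belongs to the standard order without $z$, so it causes no crossing. For (3), reverse these steps. One pivot suffices if $z^+$ is already adjacent to $z$.
\end{proof}

\paragraph{Optimal chains.}
The \emph{rank} of link $i$ is the triple $(\pi_i,\alpha_i,\beta_i)$, ordered lexicographically. For $i\ge2$, we set $\alpha_i=\angle b_{i-2}b_{i-1}b_i\in(0,\pi)$, and $\pi_i=1$ if $\tau_{i-1}=\sigma_{i-1}$ and $\pi_i=0$ otherwise. We set $\pi_1=0$, and $\alpha_1$ is the angle between $b_0b_1$ and the edge of $\conv(S)$ to its left. Finally, $\beta_i=1$ for a bypass and $\beta_i=0$ otherwise. We compare chains by three criteria, in this order.
\begin{enumerate}[nosep]
\item The sequence of ranks of the links $1,\dots,k-1$. At the first difference the larger rank is better, and a proper initial segment of a sequence is better than the sequence.
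\item The number of vertices of link $k$. Fewer is better.
\item The sum, over all passengers, of the index of their link. Larger is better.
\end{enumerate}
There are finitely many chains on reachable paths. We fix an \emph{optimal} one, and we will obtain a contradiction by improving it.

Let a point $a$ see a joint $b_j$ with $j\le k-2$. For $j\ge1$, we say that $b_j$ is \emph{open} for $a$ if $b_{j-1}b_ja$ turns in direction $\tau_j$ and $\angle b_{j-1}b_ja>\alpha_{j+1}$. The joint $b_0$ is open for $a$ if $a$ lies to the right of $b_0b_1$.

\begin{observation}\label{obs:pivot}
Suppose that the end $t$, possibly after picking up passengers, sees $b_j$ with $j\le k-2$. Then $b_j$ is not open for $t$. If $j\ge1$ and $t$ lies on side $\sigma_j$ of the line $b_{j-1}b_j$, then $\tau_j=\sigma_j$.
\end{observation}

\begin{proof}
Otherwise pivot at $b_j$, keep the links $1,\dots,j$, and make every later edge a convex link. This is a chain with at least $j+2$ links. The first $j$ ranks are unchanged and the next one has increased.
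\end{proof}

\paragraph{Views.}
For $i<k$, the boundary of $K_i$ consists of a \emph{left side} and a \emph{right side}, both directed \emph{forward} from $b_{i-1}$ to $b_i$. If $K_i$ is a segment, we still distinguish its two sides. Let $a\ne h$ be a corner of the bag. Its \emph{view} consists of the rays from $a$ that do not enter the bag. It is bounded by the rays through the two neighbors of $a$ on the bag, which both equal $h$ if the bag is a segment.

\begin{lemma}\label{lem:order}
Let $a\ne h$ be a corner of the bag.
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item As a ray turns clockwise through the view of $a$, the first point of $X$ that it hits moves backward along left sides, then lies on $O$, then does not exist, and then moves forward along right sides. Each of these four phases may be empty.
\item If $a$ sees part of side $c$ of $K_i$, then $\tau_j=c$ for every outer joint $b_j$ with $i\le j\le k-2$.
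\item If $a$ sees $b_j$ tangentially, where $j\le k-2$, and sees the beginning of a side of $K_{j+1}$, then $b_j$ is open for $a$, unless $j=0$ and this side is the left one.
\end{enumerate}
\end{lemma}

\begin{proof}
Attach to $u$ a ray leaving $\conv(S)$. By~\ref{C1}, the complement of $X$ and this ray is an open disk. Starting from $a$, its boundary runs backward along the left sides, around $O$, out to infinity and back, and forward along the right sides. The sight lines from $a$ are disjoint crosscuts of this disk, so their angular order is the order of their other ends. This gives (1).

For (2), a ray from $b_j$ leaving $\conv(S)$ is a crosscut from side $\bar\tau_j$ of $b_j$ to infinity. If $\bar\tau_j=c$, it separates $a$ from side $c$ of $K_i$. But the sight line lies in $\conv(S)$ and cannot cross it.

For (3) and $j\ge1$, the point $a$ and the bodies $K_{j+1}$ and $K_j$ appear in this order around $b_j$ within an angle less than $\pi$. For $j=0$, the right side of $K_1$ is the segment $b_0b_1$ by~\ref{C3}.
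\end{proof}

The lemma also applies to a passenger that has been picked up, if we regard each appended edge as a further body.

\section{The bag of an optimal chain lies in a pinwheel}\label{sec:pinwheel}

We now determine what can be seen from the bag. We do not yet use the number of layers.

\begin{lemma}\label{lem:inner}
We have $k\ge2$, and the end $b_k$ is inner. In particular, link $k$ is convex.
\end{lemma}

\begin{proof}
Link 1 is convex by~\ref{C4}, so $k=1$ gives (c). Suppose that $b_k=u_j$. As (b) fails, $0<j<r$, so both hull neighbors of $b_k$ lie on the path.

If link $k$ is convex, let $y$ be a hull neighbor other than $h$. If it is a bypass, let $y$ be the neighbor along the hull edge on side $\tau_{k-1}$; then $y\ne h$ because $h$ is inner. By~\ref{C4}, $y$ is not an interior vertex of a bypass, and by~\ref{C1} it is not a passenger. So $y$ is a joint before $h$.

If $y=b_0$, then $b_k=u_1$ and $y$ is open. Otherwise, the rays from $b_k$ that pass $y$ on the outside hit nothing. By Lemma~\ref{lem:order}(1), the edge seen next to $y$ leaves $y$, so $y$ is open by Lemma~\ref{lem:order}(3). Both cases contradict Observation~\ref{obs:pivot}.
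\end{proof}

From now on, a \emph{bag corner} is a corner of the bag other than $h$. By Theorem~\ref{thm:suffix}, pivots inside the bag make any bag corner the end, and the chain stays optimal. We do this without further mention. In particular, no joint is open for any bag corner.

\begin{lemma}\label{lem:right}
If one ray in the view of a bag corner hits a right side, then all rays in its view do.
\end{lemma}

\begin{proof}
Suppose not, and let this corner be the end. Consider the direction in which the last phase of Lemma~\ref{lem:order}(1) begins. Here the point that is hit jumps, so the ray passes a vertex $y$ tangentially. If $y\in O\setminus\{u\}$, then a right side lies behind $y$. Hence $y$ is inner and (a) holds.

So $y$ is the first vertex of a partly visible edge on a side of some $K_i$ with $i<k$. If $y$ is a joint, it is open by Lemma~\ref{lem:order}(3). Note for $y=b_0$ that nothing lies behind $b_0$, so that the visible side is the right one. This contradicts Observation~\ref{obs:pivot}.

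Thus $y$ is a passenger, and we pick it up. The new end $y$ sees whatever lay behind it on the ray. It also sees the side of the smaller body $K_i$ to which it belonged. One of these two is a right side and the other is not, and neither belongs to the bag or to an appended edge. The last phase of the view of $y$ begins between them. By Lemma~\ref{lem:order}(1), it therefore begins at a vertex of $O,K_1,\dots,K_{k-1}$ other than $h$, and we can repeat the argument. Eventually no passenger is left, a contradiction.
\end{proof}

The views of adjacent bag corners overlap, as the ray from one through the other continues as a ray of the latter. Hence either all bag corners see only right sides, or none sees a right side. We set $c=\text{right}$ in the first case and $c=\text{left}$ in the second.

There are two free angles at $h$ between $K_{k-1}$ and the bag, and at least one is less than $\pi$. Across such an angle, the neighbor of $h$ on the bag sees $K_{k-1}$. It follows that
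\begin{equation}\label{eq:angles}
\text{the free angle at $h$ is less than $\pi$ on side $c$ and greater than $\pi$ on side $\bar c$.}
\end{equation}
We label the bag corners $a_1,\dots,a_q$ along the bag, starting with the neighbor of $h$ on side $c$. In forward direction, the view of $a_j$ ends at $a_{j-1}$ for $j>1$. The view of $a_1$ ends with the last edge of side $c$ of $K_{k-1}$.

Our next aim is to drop a bag corner into another body. Let $i<k$, and let $y\ne b_i$ be a vertex on side $c$ of $K_i$. Suppose that a bag corner sees $y$ and the beginning of the edge of this side that leaves $y$. We call $y$ an \emph{entrance} of $K_i$ if
\begin{enumerate}[label=(E\arabic*),nosep]
\item\label{E1} $y$ is a passenger and is seen tangentially, or
\item\label{E2} $y=b_{i-1}$ and $\tau_{i-1}=c$, or
\item\label{E3} $i=k-1$, $y=b_{k-2}\in L_1$, and $h$ is inner.
\end{enumerate}

\begin{lemma}\label{lem:drop}
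Suppose that $K_i$ has an entrance and that no later body has an entrance of type~\ref{E1}. Then link $i$ is a bypass, or $i\le k-2$ and $\sigma_i=c$.
\end{lemma}

\begin{proof}
Suppose not. Let $a=a_j$ be the bag corner of smallest index that sees an entrance of $K_i$, and follow side $c$ forward from this entrance. The visible part cannot end behind a vertex of a later body other than the bag: by Lemma~\ref{lem:order}, that vertex would be an open joint or an entrance of type~\ref{E1}. Nor can it end behind $a_{j-1}$. In that case $a_{j-1}$ would lie on the boundary of the free region swept so far. Looking backward through this region, it would see the same entrance or touch $K_i$ at a later passenger.

So $a$ sees side $c$ up to a tangent point or up to $b_i$. We claim that the edges of $K_i$ facing $a$ are exactly those that we have followed. This needs an argument only where the visible part ends in a joint.
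\begin{itemize}[nosep]
\item Suppose it begins in $b_{i-1}$. If~\ref{E3} holds, then $b_{i-1}\in L_1$ is a corner of the hull of $K_i$ and $a$, as all points involved are inner. Otherwise, $a$ and all passengers of link $i$ lie on side $c$ of the line $b_{i-1}b_i$.
\item Suppose it ends in $b_i$. For $i=k-1$, the claim follows from~\eqref{eq:angles}. For $i\le k-2$, all passengers of link $i$ lie on side $c$ of the line $b_{i-1}b_i$. So does $a$, for otherwise $K_{i+1}$ would lie on side $\bar c$ between $K_i$ and $a$, and $b_i$ would be open.
\end{itemize}
Hence $\conv(K_i\cup\{a\})$ is the union of $K_i$ and the swept region, and both joints are corners of it. We drop $a$ into $K_i$, which~\ref{C3} permits. The remainder of link $k$ is suffix-independent. If it has an edge, the second criterion has improved. Otherwise link $k-1$ becomes the last link, which~\ref{C2} permits by Lemma~\ref{lem:move}(1), and the first criterion has improved.
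\end{proof}

\begin{lemma}\label{lem:closed}
The following statements hold.
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item Every ray in the view of a bag corner hits side $c$ of a body.
\item There is no entrance.
\item If a bag corner sees part of a side of $K_i$ with $i\le k-2$, then $\sigma_i=\bar c$.
\item The joint $h$ and all vertices seen from bag corners are inner.
\end{enumerate}
\end{lemma}

\begin{proof}
A body with an entrance of type~\ref{E1} has a passenger on side $c$. By~\ref{C3}, the last such body would contradict Lemma~\ref{lem:drop}, so there is none. Likewise $b_0$ is not an entrance, since this would require $c=\text{left}$, whereas $\sigma_1=\text{right}$.

For $c=\text{right}$, we already know (1). Let $c=\text{left}$, and consider a bag corner that sees a left side. If the first phase of Lemma~\ref{lem:order}(1) ended inside its view, it would end at an open joint, at an entrance of type~\ref{E1}, at the entrance $b_0$, or behind a vertex of $O$ that gives (a). So this corner sees only left sides. This applies to $a_1$, and then to $a_2,\dots,a_q$ in turn, which proves (1). By~\eqref{eq:angles}, the ray from $a_q$ through $h$ passes $h$ and then hits a body. Thus $h$ is inner.

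As there are no open joints and no entrances of type~\ref{E1}, the visible part of an edge ends in forward direction at the last vertex of the edge or behind the preceding bag corner. That corner then sees the same edge. Therefore,
\begin{equation}\label{eq:head}
\text{if a bag corner sees part of an edge, then some bag corner sees a final part of it.}
\end{equation}

Suppose that side $c$ of $K_i$ is seen, and that link $i$ is a bypass or $i\le k-2$ and $\sigma_i=c$. In both cases $i\le k-2$, as $h$ is inner, and side $c$ is the segment $b_{i-1}b_i$. By~\eqref{eq:head}, a bag corner sees $b_i$ from side $c$. We have $\tau_i=c$, by Lemma~\ref{lem:order}(2) in the first case and by Observation~\ref{obs:pivot} in the second. So $b_i$ is an entrance of $K_{i+1}$. Together with Lemma~\ref{lem:drop}, this shows that there is no last body with an entrance. This proves (2) and (3).

Finally, by (2) and Lemma~\ref{lem:order}(3), a joint before $h$ can only be seen together with the edge entering it. If it were outer, it would be an entrance by Lemma~\ref{lem:order}(2).
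\end{proof}

We combine the views into one \emph{sweep}. Start with the ray from $a_1$ through $h$, and turn it through the view of $a_1$ until it passes through $a_2$. Move its origin to $a_2$ and keep turning in the same sense, and so on. Stop at the ray from $a_q$ through $h$. The ray turns by at least $2\pi$ in total, and the point that it hits moves backward along the sides $c$.

Let $K_{i_1},\dots,K_{i_m}$ be the bodies that are hit, where $i_1<\dots<i_m=k-1$. The part of $K_{i_\ell}$ that is hit ends in forward direction at a vertex $y_\ell$ of this body, since there are no open joints and no entrances. We call $y_\ell$ a \emph{tip}. We have $y_m=h$. For $\ell<m$, there are two possibilities. Either $y_\ell$ is the joint shared with $K_{i_{\ell+1}}$ and the sweep passes continuously from one body to the other. Or $y_\ell$ is seen tangentially, and the ray continues to an interior point $e_\ell$ of an edge of $K_{i_{\ell+1}}$. In the second case, we call $y_\ell$ a \emph{gap}.

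\begin{lemma}\label{lem:pinwheel}
We have $m\ge3$. No bag corner lies in $L_0\cup L_1$. The point $a_1$ lies in the interior of the convex hull of the tips and the other bag corners.
\end{lemma}

\begin{proof}
For each $i<k$, some open half-plane contains all bag corners and misses $K_i$. Any two half-planes have a direction in which no ray leaves either of them. The sweep uses this direction, so two bodies do not suffice.

A convex body subtends an angle less than $\pi$, and so does the bag at its corners. By Lemma~\ref{lem:closed}(1), each bag corner is thus interior to the hull of its two neighbors on the bag and the vertices it sees. These are inner by Lemma~\ref{lem:closed}(4). The whole view of $a_1$ is part of the sweep, and it passes from one body to the next only at tips. This gives the last statement.
\end{proof}

\section{Point sets on three convex layers}\label{sec:three}

We now leave the pinwheel. The first tool says that an edge passing behind a point of $L_1$ comes from the convex hull.

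\begin{lemma}\label{lem:triangle}
Let $z$ be inner and $v\in L_1$. Suppose that the ray from $z$ through $v$ next meets $X$ in an interior point $e$ of an edge $wx$, where $x$ is inner. Then $w$ is outer, and the interior of the triangle $vew$ misses $X$.
\end{lemma}

\begin{proof}
If the closed triangle contained an inner point $z'\ne v$, then $v$ would be interior to the triangle $zxz'$ of inner points. So $w$ is outer, and $v$ and $w$ are the only points of $S$ in the triangle. An edge of $X$ that meets its interior would therefore cross $ve$ or $wx$.
\end{proof}

This allows us to create a bypass; see Figure~\ref{fig:bypass}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.9,>=stealth]
\foreach \sh/\n in {0/0,7/1}{
\begin{scope}[xshift=\sh cm]
\coordinate (b) at (-0.9,-1.3); \coordinate (v) at (1.5,-0.6);
\coordinate (n) at (1.0,-1.8); \coordinate (w) at (2.6,-2.6);
\coordinate (x) at (1.8,1.0); \coordinate (g) at (3.0,1.45);
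\coordinate (h) at (-1.0,0.9); \coordinate (z) at (0,0);
\coordinate (e) at (2.22,-0.888);
\ifnum\n=0
\fill[gray!20] (v)--(e)--(w)--cycle;
\draw[thick] (b)--(v)--(n)--(w)--(x)--(g)--(h)--(z);
\draw[dotted] (z)--(e); \node[right] at (e) {$e$};
\else
\draw[thick] (b)--(v) (w)--(n);
\draw[thick,gray] (v)--(z)--(h)--(g)--(x)--(w);
\draw[thick,dashed] (v)--(w);
\fi
\foreach \p in {b,v,n,w,x,g,h,z} \fill (\p) circle (1.7pt);
\node[below] at (b) {$b_{j-1}$}; \node[above] at (v) {$v$};
\node[right] at (w) {$w$}; \node[left] at (x) {$x$}; \node[below] at (z) {$z$};
\end{scope}}
\end{tikzpicture}
\caption{The pivot at $v$ in Lemma~\ref{lem:bypass}; only part of the path is shown. The gray subpath becomes a bypass whose body is the dashed segment.}
\label{fig:bypass}
\end{figure}

\begin{lemma}\label{lem:bypass}
Let $z$ be a bag corner or a passenger just picked up from one. Suppose that $z$ sees $v\in L_1$ tangentially, together with a final part of the edge entering $v$ on side $c$. Suppose that the ray continues to an edge $wx$ on side $c$ of a later body other than the bag, directed from $w$ to an inner point $x$. Then $v$ is not a joint.
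\end{lemma}

\begin{proof}
Suppose that $v=b_j$, and let $e$ be the point hit on $wx$. By Lemma~\ref{lem:triangle}, $w$ is an outer joint after $v$, and the triangle $vew$ is free. Around $v$, the objects $z,K_j,K_{j+1},w,e$ thus appear in this order within a half-plane, where $w=b_{j+1}$ is possible. Hence $\tau_j=\bar c$, and $b_{j-1}vw$ also turns in direction $\bar c$, with an angle of at least $\alpha_{j+1}$. Link $j+1$ is not a bypass, as otherwise $z$ would lie on the wrong side of the curve in~\ref{C4}.

Pivot at $v$ and keep the links $1,\dots,j$. Declare the new subpath from $v$ to $w$ a bypass, and make every later edge a convex link. The path does not cross $vw$. The bypass leaves $v$ towards $z$, so it lies on side $c$ of the curve $b_0\dots b_jw$. The part after $w$ is the old subpath between $v$ and $w$. It used to leave $v$ inside $K_{j+1}$, so it lies on side $\bar c$. Hence~\ref{C4} holds and we have a chain.

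If $w$ is the end, the new sequence of ranks is a proper initial segment of the old one. Otherwise the rank of link $j+1$ has increased. Both contradict optimality.
\end{proof}

The next lemma deals with passengers in the same position.

\begin{lemma}\label{lem:gap}
Let $y_\ell$ be a gap such that $K'=K_{i_{\ell+1}}$ starts in an outer joint. Suppose that $y_\ell\in L_1$, or that $y_\ell,y_{\ell+1}\in L_2$. Let $w$ be the first vertex of the edge that contains $e_\ell$.
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item If $w$ is inner, then the interior of the triangle $y_\ell e_\ell w$ misses $X$.
\item The tip $y_\ell$ is a joint.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y=y_\ell$. By Lemma~\ref{lem:order}(2), the turn at the first joint of $K'$ is $c$. Move a point $f$ from $e_\ell$ backward along side $c$ of $K'$. Stop when $f$ is a tangent point or the first joint of $K'$, or when the segment $yf$ meets another vertex $v$ of $X$, which we call the \emph{blocker}.

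Let $F$ be the polygon covered by the segments $yf$ and by the sweep between $y_{\ell+1}$ and $y$. Its interior misses $X$. Its corner $y$ is reflex, and so are its corners on $K'$ between $f$ and $y_{\ell+1}$. Thus $y$ is interior to the convex hull of $f$, $y_{\ell+1}$, and the bag corners. The bag corners lie in $L_2$ by Lemma~\ref{lem:pinwheel}.

If $y\in L_1$, there is no blocker, by Lemmas~\ref{lem:closed}(4) and~\ref{lem:triangle}. If $y,y_{\ell+1}\in L_2$, then a blocker, which lies on $yf$, is not in $L_2$, because $L_2$ is in convex position. It is not outer either, as $f$ lies behind it. So every blocker lies in $L_1$. In particular, it is not interior to a triangle of inner points, which proves (1).

For (2), suppose that $y$ is a passenger and pick it up. If there is no blocker, set $z=y$. Otherwise, $y$ sees the blocker $v$ between its own former body and $K'$. By Lemma~\ref{lem:order}(1), it sees $v$ together with the edge entering $v$ on side $c$ of a body before $K'$. By Lemma~\ref{lem:bypass}, $v$ is a passenger. We pick it up too and set $z=v$. In both cases, $z$ sees side $c$ of $K'$ in backward direction up to a tangent point or the first joint; for $z=v$, this is Lemma~\ref{lem:triangle}.

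Now follow this side forward from $z$, within $F$. The only vertices that can obstruct the view are bag corners. The first such corner would lie on the boundary of the free region swept from $z$. Looking backward through this region, it would see an entrance of $K'$, contrary to Lemma~\ref{lem:closed}(2). So $z$ sees the side up to a tangent point or up to $y_{\ell+1}$. In the latter case, $z$ lies in the angle of $F$ at $y_{\ell+1}$. The other boundary edge of $K'$ at $y_{\ell+1}$ does not face the bag corner that bounds this angle; if $y_{\ell+1}$ is a joint, this holds because it is not open, or by~\eqref{eq:angles}. Hence that edge does not face $z$ either.

Consequently, $\conv(K'\cup\{z\})$ is the union of $K'$ and a free region. We drop $z$ into $K'$. Condition~\ref{C3} permits this, because the preferred side of $K'$ is $\bar c$. If $z=v$, we then drop $y$ back into its former body. In total, one passenger has moved to a later link, and the third criterion has improved.
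\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We first locate the tips in the layers.

\begin{claim}\label{cl:tips}
We have $y_1,\dots,y_{m-1}\in L_2$ and $h\in L_1$.
\end{claim}

\begin{proof}
All tips are inner. Suppose that $y_\ell\in L_1$ with $\ell<m$. If $y_\ell$ is a gap, then $K_{i_{\ell+1}}$ starts in an outer joint by Lemma~\ref{lem:triangle}. Lemma~\ref{lem:gap} says that $y_\ell$ is a joint, and Lemma~\ref{lem:bypass} says that it is not.

So $y_\ell=b_i$, and a bag corner $a$ sees side $c$ of both $K_i$ and $K_{i+1}$ next to $b_i$. As $b_i$ is not an entrance, $\tau_i=\bar c$ and $i+1\le k-2$. By~\ref{C3}, side $c$ of $K_{i+1}$ is a segment. Hence $b_{i+1}$ is a tip and is inner. The point $a$ lies on side $c$ of the line $b_ib_{i+1}$. It also lies on side $c$ of the line $b_{i-1}b_i$, because $b_i$ is not open. Thus $b_i$ is interior to the triangle $b_{i-1}b_{i+1}a$, which forces $b_{i-1}$ to be outer. But then $\sigma_i=\bar\tau_{i-1}$ and $\sigma_{i+1}=\tau_{i-1}$, whereas both equal $\bar c$ by Lemma~\ref{lem:closed}(3).

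By Lemma~\ref{lem:pinwheel}, the bag corners lie in $L_2$ and not all tips do. Hence $h\in L_1$.
\end{proof}

\begin{claim}\label{cl:rays}
The bodies $K=K_{i_1}$ and $K'=K_{i_2}$ start in outer joints $p$ and $p'$, both with turn $c$. The tip $y=y_1$ is a gap, and it is the last joint of $K$.
\end{claim}

\begin{proof}
The ray from $a_q$ through $h$ hits an edge of $K$, whose last vertex is inner by~\eqref{eq:head} and Lemma~\ref{lem:closed}(4). By Lemma~\ref{lem:triangle}, its first vertex is an outer joint $p$. As $m\ge3$, we have $i_1<i_2\le k-2$, so $\sigma_{i_1}=\sigma_{i_2}=\bar c$. Hence the turn at $p$ is $c$. By Lemma~\ref{lem:order}(2), so is the turn at every later outer joint. If $K'$ started in an inner joint, we would therefore have $\sigma_{i_2}=c$. So it starts in an outer joint $p'$. As $p'$ is not seen, $y$ is a gap. It is a joint by Claim~\ref{cl:tips} and Lemma~\ref{lem:gap}.
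\end{proof}

The bodies $K$ and $K'$ cut off a part of $\conv(S)$, in which we use induction. Let $e=e_1$, and let $w$ be the first vertex of the edge containing $e$. Consider the curve that runs straight from $p$ to $y$ to $e$, and then backward along side $c$ of $K'$ to $p'$. Let $R$ be the part of $\conv(S)$ on side $\bar c$ of this curve. The angles of $R$ at $y$ and $e$ are convex, so its reflex corners are passengers of $K'$.

Let $Z$ be the subpath from the successor of $y$ to $p'$. The path leaves $y$ into $R$ and does not cross the curve, so $Z$ lies in $R$. The barrier $O$, the path up to $y$, and the path from $p'$ on all lie on the other side. The hull arc of $R$ does not have $u_0$ in its interior, so all its points of $S$ belong to $V$. Hence the outer points of $Z$ are exactly the points of this arc other than $p$.

Pivot at $y$. The path now ends with the reverse of $Z$, which starts in $p'$. We call this part the \emph{suffix}. It misses $p$ and $y$, so the induction hypothesis or its mirror image applies to it. We choose its barrier $O'$ as follows.
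\begin{itemize}
\item If $w=p'$, then $R$ is convex. We set $R'=R$ and $O'=\{p'\}$.
\item Otherwise $w$ is a passenger, and the triangle $yew$ is free by Lemma~\ref{lem:gap}(1). Let $R'$ be $R$ without this triangle, and let $O'$ be the part $p,y,w,\dots,p'$ of its boundary.
\end{itemize}
In both cases, the pivots given by the induction hypothesis keep the suffix in $R'$. They are therefore pivots of the whole path, and they avoid $O$. We distinguish the three outcomes.

\medskip\noindent\textbf{Case (a):} The end sees an inner vertex $z$ of $O'$ tangentially.

Then $z$ is a reflex corner of $R'$, and thus a passenger of $K'$. We pick it up; the two pivots of Lemma~\ref{lem:move}(2) also work when the link is traversed in reverse.

If $z\ne w$, we replace the part of $O'$ between $w$ and $p'$ by the corresponding side of the smaller body $K'$, which enlarges $R'$. We then apply the induction hypothesis again, to the suffix extended by $z$. This can happen only finitely often.

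If $z=w$, then the end $w$ sees $y$ along an edge of $O'$. In the original chain, the body after $K$ lies in the angle of $R$ at $y$ and misses the triangle $yew$. So $pyw$ turns in the same direction as the original chain does at $y$, with a larger angle. We pivot at $y$, keep the links up to $y$, and make every later edge a link. The rank of the link leaving $y$ has increased, a contradiction.

\medskip\noindent\textbf{Case (b):} The end is the hull neighbor of $p$ in $R'$.

Then the end sees $p$ within $R'$, so it lies on side $\bar c$ of the line $py$. The turn at the outer joint $p$ is $c$, and thus $p$ is open for the end. We pivot at $p$, keep the links up to $p$, and make every later edge a link. The rank of the link leaving $p$ has increased, a contradiction.

\medskip\noindent\textbf{Case (c):} The suffix is suffix-independent, and its hull $H$ meets $O'$ only in $p'$.

We may assume that the suffix has an edge and that $p'$ is its only outer point, since otherwise Theorem~\ref{thm:suffix} leads to Case~(b). So $pp'$ is a hull edge. Choose a corner $g\ne p'$ of $H$ at which a line through $p$ touches $H$, and make $g$ the end by Theorem~\ref{thm:suffix}. It suffices to show that $pg$ lies in $R'$, because we can then pivot at $p$ as in Case~(b).

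This is clear if $R'$ is convex. Otherwise, $H$ and $p$ lie in the convex angle of $R'$ at $p'$, so $pg$ misses $K'$. Thus $pg$ can cross the boundary of $R'$ only in $yw$. As $w$ lies on side $\bar c$ of the line $py$, the segment would then start inside $R'$ and end outside, contrary to $g\in R'$.

\medskip
Every case contradicts the optimality of the chain. This completes the induction.
\end{proof}

We now deduce the two theorems. The first one needs only the trivial barrier.

\thmFixed*

\begin{proof}
By Theorem~\ref{thm:suffix}, it suffices to turn each path in $\paths(S,s)$ into a suffix-independent one by pivots. We use induction on $|S|$; sets of at most two points are trivial. Apply Proposition~\ref{prop:main} to the whole path with $O=\{s\}$. Outcome (a) is impossible, and in outcome (c) we are done.

In outcome (b), the end is a hull neighbor $s'$ of $s$. After a pivot at $s$, the path begins with the hull edge $ss'$. This edge meets $\conv(S\setminus\{s\})$ only in its corner $s'$, and $S\setminus\{s\}$ has at most three layers. By induction, pivots make the part from $s'$ on suffix-independent. Then the whole path is suffix-independent.
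\end{proof}

For the second theorem, the barrier is the part of the path before its first outer point.

\thmFree*

\begin{proof}
By Theorem~\ref{thm:suffix}, any two outer points are the endpoints of some path. Hence, by Theorem~\ref{thm:fixed}, all paths with an outer endpoint lie in one component. Suppose that there is another component. Choose a path in it, and a direction, so that the number of vertices before the first outer point $u$ is as small as possible.

Let $O$ be the part of the path up to $u$, and $Q$ the part from $u$ on. All outer points lie on $Q$, so Proposition~\ref{prop:main} or its mirror image applies. Outcome (b) gives an outer endpoint, and outcome (c) is impossible because the hull of $Q$ contains $O$. In outcome (a), the end sees a vertex $z\ne u$ of $O$, and we pivot at $z$. The reverse of the new path starts in the former successor of $z$ and follows $O$ to $u$. It has fewer vertices before its first outer point, a contradiction.
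\end{proof}

\section{Discussion}

We have proved Conjecture~\ref{conj:free} for point sets with at most three convex layers, and Conjecture~\ref{conj:fixed} for such sets when the start is outer. All flips that we use are pivots at one of the two endpoints. We do not settle Conjecture~\ref{conj:free} for four or more layers, nor Conjecture~\ref{conj:fixed} for an inner start.

The arguments of Section~\ref{sec:pinwheel} apply to all point sets, so pinwheels are the only obstacle to improving a chain in general. We leave a pinwheel by using an edge that reaches the convex hull and thereby walls off a part of the path. With four layers, a pinwheel need not contain such an edge. The end may then travel around the bypassed part and change it, and a new idea seems necessary to control this.

Our potential is lexicographic and gives no polynomial bound on the number of flips. In view of the quadratic bound for two layers~\cite{AGF}, we ask whether the diameter is polynomial for three layers as well.

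\end{document}
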